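# Block regularisation of planar vector fields from one scalar equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duignan and Dullin determined when the flow past a generic degenerate planar singularity extends continuously. They showed that the resulting block map has a Dulac expansion, and that it is $C^1$ exactly when a principal value integral vanishes. We give a short proof of these results that uses neither normal form theorems nor the theory of saddle transition maps. In suitable coordinates the whole passage is governed by one scalar differential equation, whose nonlinear term has a small integral along the entire orbit. The same equation gives the first non-smooth term of the block map as a convergent integral when the eigenvalue ratio is less than one.

## 1. The theorem

### Definitions

An *isolating block* for a zero $0$ of a planar vector field $X$ is a compact, smoothly bounded neighbourhood $\mathcal B$ of $0$ with two properties. It contains no full orbit other than $0$, and an orbit tangent to its boundary leaves it at once in both time directions.

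Let $b^+,b^-\subset\partial\mathcal B$ be the closed sets of entrance and exit points. Let $a^+\subset b^+$ and $a^-\subset b^-$ consist of the points whose forward, respectively backward, orbit stays in $\mathcal B$. These half-orbits tend to $0$.

We use the two basic facts of Conley and Easton [CE]. A block exists whenever some neighbourhood of $0$ contains no other full orbit, and the flow defines a homeomorphism $\Pi:b^+\setminus a^+\to b^-\setminus a^-$.

The zero is *$C^0$-regularisable* if, for some block with $a^+\neq\emptyset$, the map $\Pi$ has a unique continuous extension $b^+\to b^-$. The condition $a^+\ne\emptyset$ is implicit in [DD]; it only excludes sources, which would qualify vacuously. As in [DD], higher regularity refers to the germ of $\Pi$ between transversals to the incoming and outgoing orbits. Changing the transversals composes this germ with smooth diffeomorphisms.

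Let $X=(P,Q)$ be $C^\infty$. Subscripts denote homogeneous Taylor terms, and $(P_n,Q_n)$, with $n\ge1$, is the first nonzero one. The field belongs to the class $\mathcal V$ of [DD] if

- $(P_n,Q_n)$ vanishes only at $0$, and
- the form $yP_n-xQ_n$ is nonzero and has no repeated real linear factor.

The zero lines of this form are the *characteristic lines*. After rotating one of them to the $x$-axis, put
$$yP_n-xQ_n=yD_n,\qquad r=\frac{P_n(1,0)}{D_n(1,0)} .$$
In the chart $(x,z)=(x,y/x)$, the field $x^{1-n}X$ is smooth. It has a zero at the origin with nonzero eigenvalues $P_n(1,0)$ and $-D_n(1,0)$. This zero is a node if $r<0$ and a saddle if $r>0$. The saddle case is the "negative critical value" of [DD].

**Theorem.** *Let $X\in\mathcal V$.*

**(a)** *The origin is $C^0$-regularisable if and only if there is exactly one characteristic line and it has $r>0$.*

*In that case $D_n$ is definite, so $n$ is even, and we may rotate so that $P_n(1,0)>0$. Put*
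$$g(t)=\frac{Q_n(t,1)}{P_n(t,1)-tQ_n(t,1)},\qquad I=\lim_{T\to\infty}\int_{-T}^{T}g(t)\,dt .$$
*On suitable smoothly parametrised transversals the following hold.*

**(b)** *$\Pi'(y)\to e^{\pm I/r}$ as $y\to0^\pm$. Thus $\Pi$ is a $C^1$ diffeomorphism if $I=0$. Otherwise it is bi-Lipschitz and not differentiable at $0$.*

**(c)** *$\Pi$ is quasi-regular on each side. More precisely, there are polynomials $p^\pm_{ij}$ such that*
$$\Pi(y)\sim e^{\pm I/r}\,y\Big(1+\sum_{i,j\ge0,\ i+j\ge1}|y|^{ir+j}\,p^\pm_{ij}(\log|y|)\Big)\qquad(y\to0^\pm).$$
*The expansion can be differentiated term by term. The polynomials are constant if $r$ is irrational.*

**(d)** *If $r<1$, then*
$$\Pi(y)=e^{I/r}y\,\big(1+cJy^r+o(y^r)\big)\qquad(y\to0^+),$$
*where $c>0$ and $J$ is the absolutely convergent integral (8) below. For fixed $(P_n,Q_n)$, $J$ is a nonzero linear function of $(P_{n+1},Q_{n+1})$. If $I=0$ and $J\ne0$, then $\Pi$ is $C^{1+r}$ and in no higher Hölder class.*

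### Previous work

Parts (a), (b) and quasi-regularity form the main result of Duignan and Dullin [DD]. They are, respectively, Theorems 4.8 and 4.12 for the class $\mathcal V$, Theorem 5.5 with Corollary 5.10, and Proposition 5.4 there. Their Example 6.5, of regularity exactly $C^{4/3}$, is a case of (d).

Their proof of (a) uses the Brunella–Miari topological equivalence theorem [BM]. For the rest, they factor $\Pi$ into two saddle transitions and a regular transition. They then use the $C^\infty$ orbital normal form of a saddle, the expansion of its Dulac map [R], and the group property of quasi-regular germs. The principal value arises by moving the intermediate sections into the saddles.

These singularities are now also called fake saddles. Coll, Gasull and Prohens [CGP] decide the stability of the singular fibre by a principal value integral. Marín [M] characterises fake saddles with nonzero 2-jet and finds the leading term of the transition map uniformly in parameters, a question we do not address. Marín and Villadelprat [MV] give explicit coefficients for the Dulac map of a single saddle. Related principal value formulas occur in the centre–focus problem; see [GGM] and its references.

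### What is new

The proof is new, to my knowledge. It rests on two observations.

1. Once the separatrix is straightened, $x/y$ is monotone along every other orbit. So one independent variable serves for the whole passage.
2. After rescaling $y$ by a function of $x$, the nonlinear term is $O(y)$, and its integral over the passage tends to zero.

Part (b) and the coefficient in (d) then follow from a single identity, (7), with no intermediate sections. Part (c) needs one further induction, which solves linear equations in one variable. Part (d) extends the $C^{4/3}$ example of [DD] to every $r<1$.

Besides the two facts about blocks, we use only the stable manifold theorem, elementary ODE theory, Taylor's formula and winding numbers. No result of [DD] is used. We also reprove their topological criterion for $C^1$ fields, their quadratic classification and both of their examples.

## 2. The scalar equation

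In Sections 2–4, assume that the $x$-axis is the only characteristic line, that $r>0$, and that $P_n(1,0)>0$. Then $D_n$ is positive definite.

**Adapted coordinates.** We change $y$ twice. Both changes are tangent to the identity, so they preserve $(P_n,Q_n)$.

By the stable manifold theorem, the saddle in the chart $(x,z)$ has a smooth invariant curve $z=\varphi(x)$ with $\varphi(0)=0$. Replace $y$ by $y-x\varphi(x)$. The $x$-axis is now invariant, so $Q=yR$ with $R$ smooth. The function
$$D=P-xR$$
has leading term $D_n$, so it is positive on a punctured neighbourhood of $0$.

On the axis, $R/P=(1-1/r)/x+\kappa(x)$ with $\kappa$ smooth. Replace $y$ by $y\exp(-\int_0^x\kappa)$. This replaces $R$ by $R-\kappa P$, and gives
$$P=rD\quad\text{on } y=0. \tag{1}$$

The reflection $y\mapsto-y$ preserves these properties and the value of $r$. It turns $g(t)$ into $-g(-t)$, and hence $I$ into $-I$. So it suffices to treat $y>0$.

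**The equation.** Let $(\rho,\theta)$ be polar coordinates and define $s\in\mathbb R$ by $\sinh s=x/y$. Thus
$$x=\rho\tanh s,\qquad y=\rho\operatorname{sech}s .$$
Direct differentiation gives $\dot s=D/\rho>0$ and $\rho\dot\rho=xD+\rho^2R$. Therefore
$$\frac{d\log\rho}{ds}=F(\rho,\theta):=\cos\theta+\frac{\rho R}{D}. \tag{2}$$

The function $F$ is smooth in $(\rho,\theta)$ up to $\rho=0$, since $R/\rho^{n-1}$ and $D/\rho^n$ are smooth and the latter is positive. By (1), $F=r$ at $\theta=0$ and $F=-r$ at $\theta=\pi$, for every $\rho$. Hence $F(\rho,\theta)-F(0,\theta)$ is divisible by $\rho\sin\theta=y$:
$$F(\rho,\theta)=F(0,\theta)+y\,G(\rho,\theta),\qquad G\text{ smooth}.$$

Fix a small $\delta>0$.

**Lemma 1.** *Every orbit off the axis leaves the disc $\rho\le\delta$ in both time directions.*

*Proof.* Since $F$ is bounded, $\rho$ and $\dot s$ stay bounded away from $0$ while $s$ is bounded. So an orbit that remains in the disc for all positive time has $s\to+\infty$. But $F\ge r/2$ for large $s$, and then (2) forces $\rho$ to exceed $\delta$. Negative time is the same. ∎

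Dropping the term $yG$ makes (2) linear in $\rho$. Substituting $t=\sinh s$ gives the solution
$$M(s)=\exp\int_0^sF(0,\theta)\,ds=\cosh s\cdot Y(\sinh s),\qquad Y(t)=\exp\int_0^tg .$$
As $s\to\pm\infty$ we have $F(0,\theta)=\pm r+O(e^{-|s|})$. So there are constants $m_\pm>0$ with
$$M(s)=m_\pm e^{r|s|}\big(1+O(e^{-|s|})\big),\qquad \frac{m_+}{m_-}=\lim_{s\to\infty}\frac{M(s)}{M(-s)}=e^{I}. \tag{3}$$
In particular the limit $I$ exists. In terms of $w=\rho/M(s)$, equation (2) becomes
$$\frac{d\log w}{ds}=y\,G. \tag{4}$$

## 3. Proof of (b) and of the formula in (d)

Follow the orbit through $(0,\varepsilon)$, where $s=0$ and $w=\varepsilon$, in both directions until it meets the circle $\rho=\delta$. Suppose this happens at $s_-<0<s_+$, at heights $y_\pm=\delta\operatorname{sech}s_\pm$. All limits below are as $\varepsilon\to0^+$, and $C$ denotes constants independent of $\varepsilon$.

Put $\alpha=\min(1,1/(2r))$. As long as $w\le2\varepsilon$, (3) gives
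$$\rho\le C\min(1,\varepsilon e^{r|s|})\le C\varepsilon^\alpha e^{|s|/2}.$$
Since $y\le 2\rho e^{-|s|}$, this bound and (4) give
$$y\le C\varepsilon^\alpha e^{-|s|/2},\qquad |\log(w/\varepsilon)|\le C\varepsilon^\alpha. \tag{5}$$
For small $\varepsilon$, therefore, $w$ never reaches $2\varepsilon$, and (5) holds on all of $[s_-,s_+]$.

At the endpoints $wM(s_\pm)=\delta$, so $s_\pm\to\pm\infty$ and $y_\pm\to0$. As transversals we take the arcs of the circle near $(\mp\delta,0)$, with coordinate $y$. Then $y_+=\Pi(y_-)$, and by continuity $y_-$ takes all small positive values.

By (3),
$$w(s_\pm)=c_\pm y_\pm^{\,r}\big(1+O(y_\pm)\big),\qquad c_\pm=\frac{\delta}{(2\delta)^r m_\pm}. \tag{6}$$
In particular $\varepsilon\sim c_\pm y_\pm^r$. Integrating (4) and using $c_-/c_+=e^I$, we obtain
$$\boxed{\ r\log\frac{y_+}{y_-}=I+\int_{s_-}^{s_+}y\,G\,ds+O(y_-).\ } \tag{7}$$

**Proof of (b).** By (5), the integral in (7) tends to $0$. Hence $\Pi(y)/y\to e^{I/r}$.

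For the derivative, regard $s_+$ as a function of $s_-$, defined by $\rho(s_-)=\rho(s_+)=\delta$. The variational equation of (2) gives
$$\frac{ds_+}{ds_-}=\frac{F|_{s_-}}{F|_{s_+}}\exp\int_{s_-}^{s_+}\rho F_\rho\,ds .$$
Here $F|_{s_\pm}\to\pm r$ and $\rho F_\rho=y(G+\rho G_\rho)=O(y)$. So $ds_+/ds_-\to-1$ by (5). Since $d\log y_\pm=-\tanh s_\pm\,ds_\pm$, this says that $y\Pi'(y)/\Pi(y)\to1$. Therefore $\Pi'(y)\to e^{I/r}$. Reflection gives the limit $e^{-I/r}$ on the other side. ∎

**The formula in (d).** Let $r<1$. Then
$$y/\varepsilon=(w/\varepsilon)M(s)\operatorname{sech}s\le Ce^{-(1-r)|s|},$$
while $w/\varepsilon\to1$ and $\rho\to0$ for fixed $s$. By dominated convergence, the integral in (7) equals $\varepsilon(J+o(1))$, where
$$J=\int_{-\infty}^{\infty}M(s)F_\rho(0,\theta)\,ds=\int_{-\infty}^{\infty}Y(t)\,\frac{R_nD_n-R_{n-1}D_{n+1}}{D_n^2}(t,1)\,dt. \tag{8}$$
The Taylor terms here are taken in adapted coordinates. Since $\varepsilon\sim c_-y_-^r$ and $y_-=o(y_-^r)$, (7) gives the stated formula with $c=c_-/r$.

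The quadratic parts of our coordinate changes are given by $\varphi'(0)$ and $\kappa(0)$. These depend linearly on the original $(P_{n+1},Q_{n+1})$, and hence so do $R_n$, $D_{n+1}$ and $J$. Adding the field $y^n\cdot(x,y)$ in adapted coordinates preserves (1) and $D$, and adds $y^n$ to $R$. It therefore increases $J$ by $\int Y(t)/D_n(t,1)\,dt>0$. So $J$ is a nonzero linear function.

## 4. Proof of (c) and of the Hölder statement in (d)

We correct $\log w$ until it is constant along the orbit up to an arbitrarily high power of $\varepsilon$. Working order by order in the product of the two coordinates is an idea that goes back to Dulac [D].

We treat $s\ge0$ and $s\le0$ separately and in the same way. Put $v=e^{-|s|}$, which equals $\tan(\theta/2)$ or $\cot(\theta/2)$ respectively. Since $F(0,\theta)\mp r$ is smooth in $v$ and vanishes at $v=0$, the function $m(v)=v^rM(s)$ is smooth and positive on $[0,1]$.

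Put $\xi=\rho/m(v)$. Then $w=\xi v^r$, and $y$ is $\xi v$ times a positive smooth function. By (4), differentiation along orbits with respect to $|s|$ is the operator
$$Z=L+\xi v\,G_1\,\xi\partial_\xi,\qquad L=r\xi\partial_\xi-v\partial_v .$$
As $\delta$ is small, our orbit segments lie in a rectangle $K=[0,\xi_0]\times[0,1]$ on which $G_1$ is smooth. Let $\mathcal A$ be the ring of polynomials in $\log\xi$ and $\log v$ with coefficients in $C^\infty(K)$.

**Lemma 2.** *For every $k\ge1$ there is $h\in\xi v\mathcal A$ with $Z(\log w+h)\in(\xi v)^k\mathcal A$. If $r$ is irrational, $h$ can be taken smooth.*

*Proof.* For $k=1$ take $h=0$. Suppose that $Z(\log w+h)=(\xi v)^kf$ with $f\in\mathcal A$. The operator $Z-L$ raises the power of $\xi v$ by one. So $h-(\xi v)^ku$ works for $k+1$, provided that $u\in\mathcal A$ satisfies
$$\big(L+k(r-1)\big)u\equiv f\pmod{\xi v\mathcal A}.$$

Modulo $\xi v$, a smooth function $a(\xi,v)$ equals $a(\xi,0)+a(0,v)-a(0,0)$. Using $\log w=\log\xi+r\log v$, we may therefore replace $f$ by a sum of terms $(\log w)^j\psi(\tau)$, where $\tau$ is $\xi$ or $v$ and $\psi\in C^\infty[\log\tau]$. Since $L\log w=0$, it suffices to solve
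$$\tau u'+\beta u=\psi\quad\text{in } C^\infty[\log\tau],$$
with $\beta=k(r-1)/r$ for $\tau=\xi$ and $\beta=k(1-r)$ for $\tau=v$.

By Taylor's formula, $\psi$ is a finite sum of terms $\tau^ip(\log\tau)$, with $p$ a polynomial, plus a remainder $\psi_0\in\tau^\ell C^\infty[\log\tau]$ with $\ell+\beta>0$. On a term $\tau^ip(\log\tau)$, the operator acts by $p\mapsto(i+\beta)p+p'$, which is onto. For the remainder, take
$$u(\tau)=\int_0^1\sigma^{\beta-1}\psi_0(\sigma\tau)\,d\sigma ,$$
as in the incomplete Mellin transform of [MV]. This lies in $C^\infty[\log\tau]$ because $\log(\sigma\tau)=\log\sigma+\log\tau$.

If $r$ is irrational, then $i+\beta\neq0$ always, and no logarithm is ever created. ∎

**The expansion.** Fix $N$. Along the orbit, $\xi v=O(\varepsilon^\alpha)$ by (5), while $s$, $\log\xi$ and $\log v$ are $O(|\log\varepsilon|)$. So for large $k$, the function $\log w+h$ changes by $O(y_-^N)$ between $s=0$ and $s=s_\pm$.

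At $s=0$ we have $(\xi,v)=(\varepsilon,1)$. At $s_\pm$, both $\xi$ and $v/y_\pm$ are positive smooth functions of $y_\pm$ up to $y_\pm=0$. With (6), this gives
$$\log\varepsilon+A_\pm(\varepsilon)=\log(c_\pm y_\pm^r)+B_\pm(y_\pm)+O(y_-^N),$$
where $A_\pm(\tau)$ and $B_\pm(\tau)$ lie in $\tau C^\infty[\log\tau]$.

From now on write $y=y_-$. Define $U,V$ by $\varepsilon=c_-y^re^U$ and $\Pi(y)=e^{I/r}ye^V$. Then $U,V\to0$ by Section 3, and the two relations read
$$\begin{aligned}
U&=B_-(y)-A_-(c_-y^re^U)+O(y^N),\\
rV&=U+A_+(c_-y^re^U)-B_+(e^{I/r}ye^V)+O(y^N).
\end{aligned}$$

Let $\mathcal D$ be the set of finite sums of terms $y^{ir+j}p(\log y)$ with $i,j\ge0$ and $i+j\ge1$. Put $\gamma=\frac12\min(1,r)$. The $U$-derivative of $A_-(c_-y^re^U)$ is $O(y^\gamma)$. So if $U\in\mathcal D+O(y^\nu)$, the first line and Taylor's formula give
$$U\in\mathcal D+O(y^{\nu+\gamma}+y^N).$$
Starting from $\nu=0$, we reach $U\in\mathcal D+O(y^N)$ in finitely many steps. The second line then gives the same for $V$, and hence for $e^V-1$.

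After equal exponents are collected, such expansions are unique, so those for different $N$ agree. If $r$ is irrational, $A_\pm$ and $B_\pm$ are smooth and no logarithms appear.

**Derivatives.** The right side of (2) has bounded derivatives of all orders in $(\log\rho,s)$. The interval $[s_-,s_+]$ has length $O(|\log y|)$, and $|F|\ge r/2$ at its ends. Gronwall's inequality for the variational equations, and implicit differentiation of $s_+$, therefore give crude bounds $\Pi^{(\ell)}(y)=O(y^{-C_\ell})$. We may take $C_\ell\ge\ell$.

A remainder $f=O(y^N)$ of the expansion obeys bounds with the same exponents, whatever $N$ is. On $[y,y+\eta]$, Taylor's formula gives
$$|f'(y)|\le2\eta^{-1}\sup|f|+\eta\sup|f''|.$$
Taking $\eta=y^{N/2}$ yields $f'=O(y^{N/2-C_2})$. Since $N$ is arbitrary, $\Pi'$ has the differentiated expansion. The same argument applies to each further derivative. This proves (c). ∎

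**End of the proof of (d).** Let $r<1$ and $I=0$. By (c) and the formula of Section 3, applied on both sides, $\Pi''(y)=O(|y|^{r-1})$. Since $\Pi'$ is continuous, it is $r$-Hölder. If $J\neq0$, then $\Pi(y)-y\sim cJy^{1+r}$ as $y\to0^+$, which excludes every higher Hölder class. ∎

## 5. Proof of (a)

We first prove the topological criterion [DD, Theorem 3.12].

**Lemma 3.** *Let $\mathcal B$ be an isolating block for a zero of a $C^1$ planar field, with $a^+\ne\emptyset$. Then $\Pi$ has a unique continuous extension if and only if $a^+$ and $a^-$ are single points.*

*Proof.* Suppose that points $p_k\in b^+\setminus a^+$ tend to $p\in a^+$. Their passage times tend to infinity, so every limit point of $\Pi(p_k)$ lies in $a^-$. If $a^+=\{p\}$ and $a^-=\{q\}$, it follows that $p\mapsto q$ is the unique continuous extension.

Conversely, suppose that there is a unique continuous extension. Take $p\in a^+$ and let $q$ be its image. The set $a^+$ contains no arc, since otherwise the extension could be altered there. So there are points $p_k,p_k'\in b^+\setminus a^+$ tending to $p$ from opposite sides. In particular $q\in a^-$.

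Let $\Gamma_k$ be the loop formed by the orbit segments crossing $\mathcal B$ from $p_k$ and $p_k'$, together with the short boundary arcs joining their ends. Let $\Lambda$ be the path from $p$ through $0$ to $q$ along the two half-orbits.

By compactness, a point whose orbit stays in $\mathcal B$ during $[-T,T]$ is uniformly close to $0$ when $T$ is large. So each segment follows the orbit of $p$, then stays near $0$, then follows the orbit of $q$. Suitably parametrised, $\Gamma_k$ therefore converges uniformly to $\Lambda$ run forth and back. Its winding number about any fixed point off $\Lambda$ is eventually zero.

Suppose that $a^+\cup a^-$ has a third point, and choose $z\notin\Lambda$ on its half-orbit, in the interior of $\mathcal B$. Choose $z'\notin\mathcal B$ just before $p$ on the orbit of $p$. The path along orbits from $z'$ to $0$ and on to $z$ meets $\Gamma_k$ only at $p$, where it crosses transversally. So the winding numbers of $\Gamma_k$ about $z$ and $z'$ differ by one, a contradiction. ∎

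*Sufficiency in (a).* By Lemma 1 and (1), the disc $\rho\le\delta$ contains no full orbit except $0$, so a block exists. The only half-orbits tending to $0$ lie on the two half-axes, one incoming and one outgoing. Now apply Lemma 3.

*Necessity in (a).* By Lemma 3, exactly two nonconstant half-orbits tend to $0$, up to initial segments. We count them.

- If there is no characteristic line, the orbits near $0$ solve a smooth periodic equation for $d\rho/d\theta$, of which $\rho=0$ is a solution. If one positive solution tends to $0$, so do all those below it. The count is zero or infinite.
- A line with $r<0$ gives a node, and hence infinitely many half-orbits.
- A line with $r>0$ gives a saddle. Its separatrix transverse to $x=0$ supplies two half-orbits tangent to that line.

So there is exactly one characteristic line, and it has $r>0$. This completes the proof of the Theorem. ∎

## 6. The examples of Duignan and Dullin

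**Homogeneous quadratic fields** [DD, Propositions 6.3 and 6.4]. If there is just one characteristic line, a linear change of coordinates makes $D_2=x^2+y^2$. Then
$$X=(x^2+y^2,\,0)+(\mu x+\nu y)\,(x,y),\qquad r=1+\mu,\qquad I=\pi\nu .$$
The origin is regularisable exactly when $\mu>-1$. In that case, if $\nu\ne0$, the block map is Lipschitz and not $C^1$. If $\nu=0$, the field is reversible under $x\mapsto-x$, so the map between the lines $x=\mp\delta$ is the identity.

**The $C^{4/3}$ example** [DD, Example 6.5]. After a half-turn, this field is
$$X=\big(\tfrac13x^2+y^2+\lambda x^3,\ -\tfrac23xy\big).$$
Here $r=\frac13$, $I=0$ and $Y(t)=(1+t^2)^{-1/3}$. Put $u=1+3\lambda x$. Replacing $y$ by $y/u^2$ and dividing the field by $u$ gives the adapted form
$$P=\tfrac13x^2+y^2u^3,\qquad R=-\tfrac23x-6\lambda y^2u^2,\qquad D=x^2+y^2+15\lambda xy^2+\cdots .$$
By (8),
$$J=\lambda\int_{-\infty}^{\infty}\frac{4t^2-6}{(1+t^2)^{7/3}}\,dt=-\frac{18\lambda}{5}\int_{-\infty}^{\infty}\frac{dt}{(1+t^2)^{7/3}} .$$
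The second equality holds because $(1-\frac53t^2)(1+t^2)^{-7/3}$ is the derivative of $t(1+t^2)^{-4/3}$. So $\Pi$ is exactly $C^{4/3}$ for every $\lambda\neq0$.

**The resonant example** [DD, Example 6.6, with the signs of their figure]. The field
$$X=\big(\tfrac12x^2+y^2+\lambda x^3y,\ -\tfrac12xy\big)$$
is already adapted, with $r=\frac12$, $I=0$ and $w^2=\rho y$. From (2),
$$yG=\tfrac{\lambda}{2}\,w^2\tanh^4s\,\big(1+O(w^2)\big).$$
Along the orbit $w^2\sim\delta y_-$ uniformly, and $s_+-s_-\sim2|\log y_-|$. So (7) gives
$$\Pi(y)=y-(2\lambda\delta+o(1))\,y^2\log y\qquad(y\to0^+).$$
Reflection only changes the sign of $\lambda$. By (c), for $\lambda\neq0$ the derivative $\Pi'$ is log-Lipschitz and not Lipschitz.

## References

[BM] M. Brunella and M. Miari, Topological equivalence of a plane vector field with its principal part defined through Newton polyhedra, *J. Differential Equations* 85 (1990), 338–366.

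[CE] C. Conley and R. Easton, Isolated invariant sets and isolating blocks, *Trans. Amer. Math. Soc.* 158 (1971), 35–61.

[CGP] B. Coll, A. Gasull and R. Prohens, The effect of a singularity on transition maps, *Discrete Contin. Dyn. Syst. Ser. S* (2025).

[D] H. Dulac, Sur les cycles limites, *Bull. Soc. Math. France* 51 (1923), 45–188.

[DD] N. Duignan and H. R. Dullin, Regularisation for planar vector fields, arXiv:1901.08701 (2019). Our numbering follows the arXiv version.

[GGM] I. A. García, J. Giné and V. Mañosa, Monodromic singularities of Brunella–Miari vector fields with two edges in the Newton diagram, arXiv:2602.20864 (2026).

[M] D. Marín, Fake saddles and their transition maps, *Electron. J. Qual. Theory Differ. Equ.* 2026, No. 5, 1–10; arXiv:2509.12941.

[MV] D. Marín and J. Villadelprat, Asymptotic expansion of the Dulac map and time for unfoldings of hyperbolic saddles: coefficient properties, *J. Differential Equations* 404 (2024), 43–107.

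[R] R. Roussarie, *Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem*, Birkhäuser, 1998.
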